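\documentclass[onecolumn]{revtex4}
\usepackage{amsmath,amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newenvironment{proof}[1][Proof]{\begin{trivlist}
\item[\hskip \labelsep {\bfseries #1}]}{\hfill$\blacksquare$\end{trivlist}}

\begin{document}

\title{Existence and topology of expansion-free dynamical stars with rotation and spatial twist}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sherif, Goswami and Maharaj concluded that a locally rotationally symmetric, expansion-free dynamical star can have neither rotation nor spatial twist. We allow the surface of the star to have any shape, and show that its topology decides the question. Firstly, without the expansion-free condition, we prove that a rotating and twisting star with \(\rho+p+\Pi\neq0\), surrounded by vacuum or by outgoing radiation, must be bounded by a torus. Secondly, an expansion-free dynamical star in vacuum with either rotation or twist must be bounded by a torus which is tangent to the preferred direction and carries no tangential pressure. Outgoing radiation is covered under either of two additional hypotheses. Finally, we prove that such rings do exist, so that the earlier non-existence theorem is false as stated. They depend on a free function, obey the dominant and strong energy conditions, and are matched for an interval of time, without a surface layer, to an asymptotically flat vacuum exterior.
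\end{abstract}
\maketitle

\section{Introduction}

A fluid whose expansion scalar vanishes can evolve while each of its elements keeps its volume. Relativistic stars of this kind go back to Skripkin \cite{skr}. Herrera, Santos and Wang \cite{hsw} showed that in spherical symmetry such a motion requires a central cavity, which suggested applications to voids. The energy density was then found to be inhomogeneous \cite{hls}, and many exact dissipative models are now known \cite{hdo}. Sherif, Goswami and Maharaj treated the non-rotating, non-twisting case with the \(1+1+2\) covariant formalism \cite{sgm1}. In \cite{sgm2} they considered the remaining locally rotationally symmetric (LRS) spacetimes, and concluded that no expansion-free dynamical star has non-zero rotation \(\Omega\) or non-zero spatial twist \(\xi\). Their argument is local, and the surface of the star plays no part in it.

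The local geometry of LRS spacetimes was determined by Ellis \cite{ell}, Stewart and Ellis \cite{se}, and Goode and Wainwright \cite{gw}. Singh \textit{et al.} \cite{segm} observed that a heat flux allows rotation and twist to occur together. Van den Bergh \cite{vdb} described these fluids explicitly, as arbitrarily boosted flows in the Goode--Wainwright metrics. A suitable boost makes his expression for the expansion vanish, so local expansion-free solutions are implicit in that work. What it leaves open is whether any of them can fill a bounded body. The covariant junction conditions of \cite{kgm,rc} do not answer this. They concern surfaces whose normal lies in the plane of the flow and the preferred direction, and a twisting fluid has no comoving surface of that kind. Tod and Mena \cite{tm} studied the matching of homogeneous LRS dust to vacuum across cylinders, which are unbounded.

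In this paper we answer the question for bodies of arbitrary shape. When the surface is not a torus, we prove non-existence for simultaneous rotation and twist \emph{whether or not the star is expansion-free} (Theorem \ref{th:general}). In the expansion-free case we find the conditions that a toroidal surface must satisfy (Theorem \ref{th:main}), and for a vacuum exterior we need no energy condition beyond \(\rho>0\). We then show that the exception is real, by constructing isolated expansion-free dynamical rings with \(\Omega\xi\neq0\) (Theorems \ref{th:ring} and \ref{th:exist}).

Section \ref{02} sets out the equations and the definition of a star. Section \ref{03} contains the results, and section \ref{04} discusses their scope.

\section{Locally rotationally symmetric stars and the \(1+1+2\) splitting}\label{02}

Spacetime is oriented and time oriented, and the field equations are \(G_{ab}=T_{ab}\). Let \(u^a\) be the future-directed unit flow vector and \(e^a\) a unit vector orthogonal to it. The planes orthogonal to both are the \textit{sheets}. They have metric \(N_{ab}=g_{ab}+u_au_b-e_ae_b\) and area form \(\varepsilon_{ab}\).

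\begin{definition}
The spacetime is \textbf{LRS} if every point is fixed by a one-parameter group of local isometries which preserve \(u^a\) and \(e^a\) and rotate the sheet at that point.
\end{definition}

By a \textit{scalar} we mean a function built covariantly from \(g_{ab}\), \(u^a\) and \(e^a\). Scalars have no gradient along the sheets. We write \(\dot\psi=u^a\nabla_a\psi\) and \(\hat\psi=e^a\nabla_a\psi\). The isotropy gives \cite{cl}
\begin{subequations}\label{split}
\begin{align}
\nabla_au_b&=-Au_ae_b+Be_ae_b+\tfrac12\chi N_{ab}+\Omega\varepsilon_{ab},\\
\nabla_ae_b&=-Au_au_b+Be_au_b+\tfrac12\phi N_{ab}+\xi\varepsilon_{ab},\\
T_{ab}&=\rho u_au_b+2Qu_{(a}e_{b)}+p_re_ae_b+p_tN_{ab}.
\end{align}
\end{subequations}
Here \(A\) is the acceleration, \(\phi\) the sheet expansion, \(\rho\) the energy density and \(Q\) the heat flux. In terms of the expansion \(\Theta\), shear \(\Sigma\), isotropic pressure \(p\) and anisotropic stress \(\Pi\),
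\[
B=\tfrac13\Theta+\Sigma,\qquad \chi=\tfrac23\Theta-\Sigma,\qquad p_r=p+\Pi,\qquad p_t=p-\tfrac12\Pi .
\]
Regarding \(u\), \(e\) and \(\varepsilon\) as differential forms, we obtain from \eqref{split}
\begin{equation}\label{forms}
du=-A\,u\wedge e+2\Omega\varepsilon,\qquad de=-B\,u\wedge e+2\xi\varepsilon,\qquad d\varepsilon=(-\chi u+\phi e)\wedge\varepsilon .
\end{equation}
For any scalar, \(d\psi=-\dot\psi u+\hat\psi e\). The identities \(d^2u=d^2e=d^2\psi=0\) and the Raychaudhuri equation now give the following.

\begin{itemize}
\item \textit{Evolution}
\begin{equation}\label{evo}
\dot\Omega=A\xi-\chi\Omega,\qquad \dot\xi=(B-\chi)\xi .
\end{equation}
\item \textit{Propagation}
\begin{equation}\label{prop}
\hat\Omega=(A-\phi)\Omega,\qquad \hat\xi=B\Omega-\phi\xi .
\end{equation}
\item \textit{Evolution/Propagation}
\begin{equation}\label{ray}
\dot\Theta-\hat A=A(A+\phi)-\tfrac13\Theta^2-\tfrac32\Sigma^2+2\Omega^2-\tfrac12(\rho+p_r+2p_t).
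\end{equation}
\item \textit{Constraints}
\begin{equation}\label{con}
\Omega\dot\psi=\xi\hat\psi,\qquad \chi\Omega=\phi\xi .
\end{equation}
\end{itemize}
The constraints appear in \cite{segm}. The second follows from the first, since the choices \(\psi=\Omega\) and \(\psi=\xi\) give \(\Omega(\chi\Omega-\phi\xi)=0\) and \(\xi(\chi\Omega-\phi\xi)=0\).

This is where our analysis departs from \cite{sgm2}. With the magnetic Weyl scalar \(\mathcal H=3\Sigma\xi-(2A-\phi)\Omega\), the second of \eqref{evo} reads
\[
\dot\xi=-\tfrac12\chi\xi+(A-\tfrac12\phi)\Omega+\tfrac12\mathcal H ,
\]
and it agrees with Eq.~(12) of \cite{rc}. The term \(\frac12\mathcal H\) is missing in \cite{sgm2}. The contradiction reached there for \(\Omega\xi\neq0\) uses an extra algebraic relation obtained from \(\psi=\xi\). As we have just seen, that choice gives nothing new.

Equations \eqref{evo} and \eqref{prop} are linear and homogeneous in \((\Omega,\xi)\). On a connected spacetime this pair therefore vanishes everywhere or nowhere. If \(\Theta=0\), then \(B=-\chi\), and with \eqref{con} we find
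\begin{equation}\label{dxi}
d\xi=-2\xi(-\chi u+\phi e).
\end{equation}
Thus the twist of an expansion-free fluid vanishes everywhere or nowhere.

We shall need the metric where \(\xi\neq0\). What follows is a comoving version of the metrics of \cite{gw,vdb}. By \eqref{evo}, the dot derivative of \(\Omega/\xi\) is \(A-B\Omega/\xi\). Hence \eqref{forms} shows that
\begin{equation}\label{tau}
d\tau:=-u+(\Omega/\xi)\,e
\end{equation}
is a closed form, although \(\tau\) may be defined only locally. By \eqref{con}, \(d\psi=\dot\psi\,d\tau\). So \emph{every scalar is locally a function of \(\tau\) alone, and \(\dot\tau=1\)}. Define \(R>0\), locally and up to a constant factor, by \(d\ln R^2=\chi\,d\tau=-\chi u+\phi e\), and put
\[
X=R^2\xi,\qquad W=R^2\Omega,\qquad \theta=e/X .
\]
Then \(\dot X=BX\), and \eqref{forms} gives
\begin{equation}\label{contact}
d\theta=2\varepsilon/R^2 .
\end{equation}
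By \eqref{split}, the planes spanned by \(u^a\) and \(e^a\) are integrable, and \(\gamma=N/R^2\) is Lie dragged along both vectors. So \(\gamma\) is a metric on the local quotient surface. Its Gaussian curvature \(k\) is constant by isotropy. We can therefore choose coordinates with \(u^a\partial_a=\partial_\tau\) and
\begin{equation}\label{metric}
\begin{gathered}
g=-(d\tau-W\theta)^2+X^2\theta^2+R^2\gamma,\qquad \theta=dz+2\varpi,\\
\gamma=\frac{dx^2+dy^2}{(1+ks^2/4)^2},\qquad \varpi=\frac{x\,dy-y\,dx}{2(1+ks^2/4)},\qquad s^2=x^2+y^2 .
\end{gathered}
\end{equation}
Conversely, any functions \(R>0\), \(X\neq0\) and \(W\) of \(\tau\) define an LRS spacetime, because rotations of \(\gamma\) lift to maps preserving \(\theta\). Since \(\Theta=B+\chi\), the expansion vanishes exactly when
\begin{equation}\label{free}
X=c/R^2,\qquad\text{that is,}\qquad \xi=c/R^4,
\end{equation}
for a constant \(c\neq0\).

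Put \(dr=X\,d\tau\) and \(f=W^2-X^2\), and let a prime denote \(d/dr\). Where \(f\neq0\), a shift of \(z\) by a function of \(r\) turns \eqref{metric} into the NUT form \(-f\theta^2+dr^2/f+R^2\gamma\). Its Einstein tensor is \(\alpha(g-N)+\beta\,dr^2+p_tN\), where
\begin{subequations}\label{einstein}
\begin{align}
\alpha&=\frac{2fR''}{R}+\frac{fR'^2}{R^2}+\frac{f'R'}{R}-\frac{k}{R^2}-\frac{3f}{R^4},\qquad
\beta=\frac{2}{R^4}-\frac{2R''}{R},\\
p_t&=\frac{f''}{2}+\frac{f'R'}{R}+\frac{fR''}{R}+\frac{f}{R^4}.\label{pt}
\end{align}
\end{subequations}
These are Eqs.~(42)--(45) of \cite{vdb} in a different coordinate. They remain valid where \(f=0\), since both sides depend continuously on \(R,X,W\) and their derivatives. As \(dr=-Xu+We\), we have
\begin{equation}\label{matter}
\rho=-\alpha+\beta X^2,\qquad p_r=\alpha+\beta W^2,\qquad Q=-\beta XW .
\end{equation}
In particular we recover the relation of \cite{segm},
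\begin{equation}\label{Q}
(\Omega^2+\xi^2)\,Q=-(\rho+p_r)\,\Omega\xi .
\end{equation}

We can now say what is meant by a star.

\begin{definition}\label{star}
An \textbf{LRS star} is a connected LRS spacetime, smooth up to a timelike boundary, with \(\rho>0\) in its interior. One boundary component \(\mathcal S\), called the \textbf{surface}, is required to satisfy the following conditions.
\begin{itemize}
\item[(i)] \(\mathcal S\cong I\times S\), where \(I\) is an open interval, \(S\) is a closed connected \(2\)-manifold, and the curves \(I\times\{\mathrm{point}\}\) are flow lines.
\item[(ii)] If \(n^a\) is the outward unit normal, then at each point of \(\mathcal S\) the vector \(j^a=T^{ab}n_b\) is zero or future-directed causal.
\end{itemize}
The star is \textbf{dynamical} if some scalar has a non-zero dot derivative somewhere.
\end{definition}

In the absence of a surface layer, \(j^a\) is continuous across \(\mathcal S\) \cite{isr}. A vacuum exterior thus requires \(j^a=0\). Condition (ii) also holds if the exterior consists of any superposition of streams, with stress tensors \(l^al^b\), where \(l^a\) is future-directed causal and \(l^an_a\geq0\). The outgoing Vaidya exterior is an example. No symmetry is imposed on the surface or on the exterior. Other boundary components are unrestricted, so cavities are allowed.

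\section{Results}\label{03}

Write \(\nu=n_ae^a\). Since \(n_au^a=0\), we have
\begin{equation}\label{flux}
j^a=\nu\,(Qu^a+p_re^a)+p_tN^{ab}n_b .
\end{equation}
Two facts will be used repeatedly.
\begin{itemize}
\item[(F1)] On \(\mathcal S\) we have \(\nu Q\geq0\), and \(j^a=0\) wherever \(\nu Q=0\). This follows from (ii), because \(\nu Q=-j^au_a\).
\item[(F2)] If \(\xi\neq0\) and \(j^a=0\) on an open subset of \(\mathcal S\), then \(p_t=0\) there. Indeed, if \(N^{ab}n_b\) vanished on an open set, the sheets would be tangent to \(\mathcal S\) there, and both \(e\) and \(de\) would pull back to zero. This contradicts \eqref{forms}. So \(N^{ab}n_b\neq0\) on a dense set, and \eqref{flux} gives the claim.
\end{itemize}
We go through the three cases distinguished in \cite{sgm2}, and then construct the stars that survive.

\subsection{Case 1: \(\xi=0;\ \Omega\neq0\)}

The first of \eqref{con} gives \(\dot\psi=0\) for every scalar, so the star is not dynamical. This is the known stationarity of LRS class I \cite{se}, and it needs no assumption on \(\Theta\).

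\subsection{Case 2: \(\xi\neq0;\ \Omega=0\)}

This case was excluded in \cite{sgm2} by the strong energy condition. The presence of a surface lets us use the null energy condition instead.

\begin{theorem}
No expansion-free LRS star has \(\xi\neq0\), \(\Omega=0\) and \(\rho+p_r\geq0\).
\end{theorem}
\begin{proof}
Equations \eqref{evo} and \eqref{Q} give \(A=Q=0\). By (F1) and (F2), \(p_t=0\) on \(\mathcal S\). There \eqref{ray} becomes \(3\Sigma^2+\rho+p_r=0\), so \(\Sigma=\rho+p_r=0\). Then \(R\) is constant, and \eqref{einstein} and \eqref{matter} give \(\rho+p_r=2\xi^2>0\), a contradiction.
\end{proof}

\subsection{Case 3: \(\xi\neq0;\ \Omega\neq0\)}

The obstruction in this case is that heat which leaves through one part of the surface must enter through another. By \eqref{contact}, \(\theta\) is a contact form on the space of flow lines. The first half of the next proof is the standard argument that a Reeb field cannot be transverse to a closed surface (see \cite{gei} for background).

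\begin{lemma}\label{lem:top}
Suppose that \(\xi\neq0\) on \(\mathcal S\) and that \(\nu\) does not take both signs. Then \(S\) is a torus. If in addition \(\Theta=0\), then \(\nu\equiv0\).
\end{lemma}
\begin{proof}
The manifold \(S\) is orientable, because spacetime is. Suppose first that \(R\) is single valued on \(\mathcal S\). This is so when \(\Theta=0\), since by \eqref{dxi} we may take \(R=|\xi|^{-1/4}\). The pullback of \(\varepsilon\) to \(\mathcal S\) is \(\nu\,dS\), where \(dS\) is the area form of the planes orthogonal to \(u^a\) and \(n^a\). The form \(dS\) vanishes nowhere on a cross-section of \(\mathcal S\). On each cross-section, Stokes' theorem and \eqref{contact} give
\[
\oint\frac{\nu}{R^2}\,dS=\frac12\oint d\theta=0 .
\]
Hence \(\nu\equiv0\). So \(e^a\) is tangent to \(\mathcal S\), and it projects along the flow to a nowhere vanishing vector field on a cross-section. Therefore \(S\) is a torus.

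Suppose instead that continuation around some loop multiplies \(R\) by \(\lambda\neq1\). It then multiplies \(k\) by \(\lambda^2\). Since \(k\) is locally constant, \(k=0\). Slide a cross-section slightly into the interior and cover it by the charts \eqref{metric}. The coordinates \((x,y)\) of overlapping charts are related by orientation-preserving similarities. The bundle of sheets thus has locally constant transition functions in \(\mathbb C^*\), and so its Euler number is zero. One of the fields \(\pm e^a\) is nowhere opposite to \(n^a\). Rotating it into \(n^a\) identifies the sheets with the planes orthogonal to \(u^a\) and \(n^a\), hence with \(TS\). So \(S\) again has Euler characteristic zero.
\end{proof}

\begin{theorem}\label{th:general}
If \(\Omega\), \(\xi\) and \(\rho+p_r\) vanish nowhere on the surface of an LRS star, then \(S\) is a torus. In particular no such star is bounded by a topological sphere, whatever its expansion.
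\end{theorem}
\begin{proof}
By \eqref{Q}, \(Q\) has no zero on the connected set \(\mathcal S\). By (F1), \(\nu\) cannot take both signs, and Lemma \ref{lem:top} applies.
\end{proof}

For expansion-free stars we can say more, and we can let \(\Omega\) and \(\rho+p_r\) have zeros.

\begin{lemma}\label{lem:dust}
If \(\Theta=0\) and \(\xi\neq0\), then there is no non-empty open subset of \(\mathcal S\) on which \(\nu\neq0\) and \(Q=0\).
\end{lemma}
\begin{proof}
On such a subset \(j^a=0\) by (F1). Then \(p_r=0\) by \eqref{flux}, and \(p_t=0\) by (F2). Near one of its points all scalars are functions of \(\tau\), and every nearby value of \(\tau\) is attained on the flow line through that point. So \(Q=p_r=p_t=0\) on an open part of the interior. There \(\rho>0\), so \eqref{Q} gives \(\Omega=0\), and \eqref{evo} gives \(A=0\). Equation \eqref{ray} reduces to \(3\Sigma^2+\rho=0\), which is impossible.
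\end{proof}

\begin{theorem}\label{th:main}
Consider an expansion-free dynamical LRS star in which \(\Omega\) and \(\xi\) are not both identically zero. Suppose that at least one of the following holds:
\begin{itemize}
\item[(a)] \(j^a=0\) on \(\mathcal S\), as for a vacuum exterior;
\item[(b)] on \(\mathcal S\), \(\rho+p_r\geq0\) and \(\Omega\) does not take both signs;
\item[(c)] the flow lines in \(\mathcal S\) continue for infinite proper time to the future.
\end{itemize}
Then \(\xi\) vanishes nowhere, \(S\) is a torus, \(e^a\) is tangent to \(\mathcal S\), and \(p_t=0\) and \(j^a=0\) on \(\mathcal S\). In particular no radiation leaves the surface.
\end{theorem}
\begin{proof}
The pair \((\Omega,\xi)\) vanishes nowhere. Case 1 excludes \(\xi\equiv0\), so by \eqref{dxi} the twist has no zeros. It suffices to show that \(\nu\) does not take both signs. Lemma \ref{lem:top} then gives a torus with \(\nu\equiv0\), and (F1) and (F2) give the rest.

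Suppose that \(\nu\) takes both signs. By Lemma \ref{lem:dust} and (F1), there are points \(P_+\) and \(P_-\) of \(\mathcal S\) such that \(\nu\) and \(Q\) are both positive at \(P_+\) and both negative at \(P_-\). This contradicts (a), because \(\nu Q=-j^au_a\). It contradicts (b) by \eqref{Q}.

Assume (c), and let \(\Psi_t\) be the flow of \(u^a\) on \(\mathcal S\). The pullback of \(\varepsilon\) is \(\nu\,dS\), and the flow multiplies both \(\varepsilon\) and \(dS\) by positive factors. So the sign of \(\nu\) is constant on flow lines. Join \(P_+\) to \(P_-\) by a path \(P(v)\) in \(\mathcal S\), \(0\leq v\leq1\), and let \(\sigma(v)\) be the integral of \(d\tau\) along it up to \(v\). The flow preserves the form \(d\tau\). Hence for \(t>\max\sigma\), the path \(v\mapsto\Psi_{t-\sigma(v)}P(v)\) is annihilated by \(d\tau\), and \(Q\) is constant along it. By (F1), \(Q\geq0\) at its initial point and \(Q\leq0\) at its final point. Thus \(Q(\Psi_tP_+)=0\) for all large \(t\). Being locally a function of \(\tau\), \(Q\) vanishes near these points, where \(\nu>0\). This contradicts Lemma \ref{lem:dust}.
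\end{proof}

\subsection{Existence of rings}

We now show that the conditions in Theorem \ref{th:main} can be met by an isolated body. In the metric \eqref{metric} the tube \(s=a\) is tangent to \(u^a\) and \(e^a\), and it has \(j^a=0\) if \(p_t=0\). We shall close it into a ring by identifying its ends. The difficulty is to give this ring an asymptotically flat vacuum exterior.

For this we use the cone-supported solution operators of Mao and Tao \cite{mt}, who credit earlier constructions of Oh and Tataru and of Reshetnyak. They also combine several cones by a partition of unity. Related extension theorems for nearly flat data are in \cite{cz,mot}. We need an estimate outside a solid torus which is uniform as the torus becomes thin, in a norm weak enough for the bending of a thin tube to be small.

Let \((\varrho,\vartheta,Z)\) be cylindrical coordinates on \(\mathbb R^3\). Let \(s=\sqrt{(\varrho-1)^2+Z^2}\) be the distance from the unit circle, and put \(T_b=\{s<b\}\). We describe initial data by \(w=(h,K)\), where \(\delta+h\) is the metric and \(K\) is the second fundamental form. Write
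\[
\Phi(w)=\big(\mathrm{Scal}+(\mathrm{tr}K)^2-|K|^2,\ \mathrm{div}K-d\,\mathrm{tr}K\big)
\]
for the constraint map. Fix \(q=9/5\), put \(\langle\mathbf x\rangle=(1+|\mathbf x|^2)^{1/2}\), and define
\begin{align*}
\|w\|_{\mathcal X}&=\|\langle\mathbf x\rangle^{-1}h\|_{L^q}+\|\partial h\|_{L^q}+\|\langle\mathbf x\rangle\partial^2h\|_{L^q}+\|K\|_{L^q}+\|\langle\mathbf x\rangle\partial K\|_{L^q},\\
\|F\|_{\mathcal Y}&=\|\langle\mathbf x\rangle F\|_{L^q}.
\end{align*}
In the notation of Bartnik \cite{bar}, \(\mathcal X=W^{2,q}_{-2/3}\times W^{1,q}_{-5/3}\) and \(\mathcal Y=L^q_{-8/3}\). We call data in \(\mathcal X\) \textit{asymptotically flat}. Since \(q>3/2\), the weighted Sobolev inequalities \cite{bar} give
\[
|h|\leq C\langle\mathbf x\rangle^{-2/3}\|w\|_{\mathcal X},\qquad \big\||\partial h|^2+|K|^2\big\|_{\mathcal Y}\leq C\|w\|^2_{\mathcal X}.
\]
Consequently \(\Phi\) is a smooth map from a neighbourhood of \(0\) in \(\mathcal X\) to \(\mathcal Y\).

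\begin{lemma}\label{lem:ext}
There are constants \(\epsilon_0,C_0>0\) such that the following holds for all \(0<b\leq1/20\). Let \(w_0\) be smooth and compactly supported, with \(\|w_0\|_{\mathcal X}<\epsilon_0\) and \(\Phi(w_0)=0\) near \(\partial T_b\). Then there is a smooth \(w\in\mathcal X\) with \(w=w_0\) on \(T_b\), \(\Phi(w)=0\) outside \(T_b\), and \(\|w\|_{\mathcal X}\leq C_0\|w_0\|_{\mathcal X}\).
\end{lemma}
\begin{proof}
\textit{Step 1: one cone.} In the variables \(\bar h=h-\delta\,\mathrm{tr}\,h\) and \(\bar K=K-\delta\,\mathrm{tr}K\), which determine \(h\) and \(K\), the linearization is \(D\Phi(0)w=(\partial_i\partial_j\bar h^{ij},\partial_j\bar K^{ij})\). For a smooth function \(\kappa\) on the unit sphere with integral \(1\), put
\[
V^i=\kappa\!\left(\frac{\mathbf x}{|\mathbf x|}\right)\frac{x^i}{|\mathbf x|^3},\qquad H^{ij}=x^iV^j,\qquad L^{ij}_m=V^i\delta^j_m+V^j\delta^i_m-\partial_mH^{ij}.
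\]
The kernels \(H\) and \(L\) are symmetric in \(i,j\) and are supported in the cone over the support of \(\kappa\). With \(\delta_0\) the Dirac mass, \(\partial_iV^i=\delta_0\) and \(\partial_jH^{ij}=V^i\). Hence \(\partial_i\partial_jH^{ij}=\delta_0\) and \(\partial_jL^{ij}_m=\delta^i_m\delta_0\). Convolution with \((H,L)\) is thus a right inverse of \(D\Phi(0)\).

This right inverse is bounded from \(\mathcal Y\) to \(\mathcal X\). The kernel \(H\) is \(O(|\mathbf x|^{-1})\), and \(\partial H\) and \(L\) are \(O(|\mathbf x|^{-2})\). For \(3/2<q<3\), the Stein--Weiss inequality \cite{sw} gives
\[
\big\||\mathbf x|^{-1}\big(|\mathbf x|^{-1}*|F|\big)\big\|_{L^q}+\big\||\mathbf x|^{-2}*|F|\big\|_{L^q}\leq C\big\||\mathbf x|F\big\|_{L^q}.
\]
The derivatives \(\partial^2H\) and \(\partial L\) are Calder\'on--Zygmund kernels plus multiples of \(\delta_0\). For the same range of \(q\), they act boundedly in both of the norms \(\|F\|_{L^q}\) and \(\||\mathbf x|F\|_{L^q}\) \cite{st}.

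\textit{Step 2: avoiding the torus.} Fix finitely many closed cones \(\mathcal C_1,\dots,\mathcal C_J\) of half-angle \(5^\circ\), such that every direction is within \(5^\circ\) of one of their axes. Let \(\mathcal G_1,\dots,\mathcal G_J\) be corresponding right inverses. These choices do not depend on \(b\). We claim that each \(\mathbf x\notin T_b\) has a neighbourhood \(U\) and an index \(i\) such that
\begin{equation}\label{avoid}
(\mathbf y+\mathcal C_i)\cap T_b=\emptyset\quad\text{for all }\mathbf y\in U\setminus T_b .
\end{equation}
We treat \(Z(\mathbf x)\geq0\); the other case is its mirror image. If \(s(\mathbf x)>5b\), let \(\mathbf v=\partial_Z\). Otherwise let \(\mathbf v\) bisect \(\partial_Z\) and \(\nabla s(\mathbf x)\), which make an angle of at most \(90^\circ\). Choose a cone whose axis is within \(5^\circ\) of \(\mathbf v\). Every unit vector \(\boldsymbol\omega\) in it has vertical component at least \(\cos55^\circ>1/2\). Take \(U\) so small that \(Z>-b\) on it. The ray \(\mathbf y+t\boldsymbol\omega\) then lies above \(T_b\) for \(t\geq4b\).

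It remains to consider \(t\leq4b\). If \(s(\mathbf x)>5b\), we shrink \(U\) so that \(s>5b\) on it, and the segment is too short to reach \(T_b\). Otherwise we shrink \(U\) so that \(s<6b\) and \(\boldsymbol\omega\cdot\nabla s\geq1/2\) on it. Along the segment \(\varrho\geq1/2\), so the Hessian of \(\varrho\) has norm at most \(2\). Since \(s\) is a convex, \(1\)-Lipschitz function of \((\varrho,Z)\),
\[
s(\mathbf y+t\boldsymbol\omega)\geq s(\mathbf y)+t/2-t^2\geq s(\mathbf y)\geq b .
\]
This proves \eqref{avoid}. In the region \(|\mathbf x|>10\) two sets \(U\) suffice, namely \(Z>-1\) and \(Z<1\), with \(\mathbf v=\pm\partial_Z\).

Add the open set \(T_b\) to this cover, with any index. Take a finite subordinate partition of unity, and add together the functions which have the same index. We obtain smooth functions \(0\leq\eta_i\leq1\), with sum \(1\) and with bounded derivatives of every order. Put
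\[
\mathcal GF=\sum_{i=1}^J\mathcal G_i(\eta_iF).
\]
Then \(D\Phi(0)\mathcal G\) is the identity. By \eqref{avoid}, \(\mathcal GF\) vanishes on \(T_b\) whenever \(F\) does. The norm of \(\mathcal Y\) contains no derivatives, so \(\|\mathcal G\|\leq\sum_i\|\mathcal G_i\|\) uniformly in \(b\).

\textit{Step 3: the nonlinear equation.} Let \(M\) equal \(\Phi(w_0)\) on \(T_b\) and zero elsewhere. It is smooth by hypothesis. Consider the map
\[
F\longmapsto F+M-\Phi(w_0+\mathcal GF).
\]
Its value at \(0\) has norm at most \(C\|w_0\|_{\mathcal X}\), and its derivative has norm at most \(C(\|w_0\|_{\mathcal X}+\|F\|_{\mathcal Y})\). For small \(\epsilon_0\) it is therefore a contraction of a fixed ball in \(\mathcal Y\), and its fixed point satisfies \(\|F\|_{\mathcal Y}\leq2C\|w_0\|_{\mathcal X}\). The map preserves the closed condition that \(F\) vanish on \(T_b\), so the fixed point satisfies this condition. Thus \(w=w_0+\mathcal GF\) has all the stated properties, except possibly smoothness.

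For smoothness we use the parameter device of Angenent \cite{ang}. Translate \(w_0\), \(M\) and all the \(\eta_i\) by a small vector \(\mathbf a\). The resulting contraction depends smoothly on \(\mathbf a\), and so does its fixed point, by the implicit function theorem. Convolutions commute with translations, so by uniqueness this fixed point is the translate of \(F\). Hence the translates of \(w\) form a smooth family in \(\mathcal X\). All derivatives of \(w\) are then locally in \(L^q\), and \(w\) is smooth.
\end{proof}

\begin{theorem}\label{th:ring}
Let the metric \eqref{metric} be real analytic and expansion-free, with \(\rho>0\) and \(p_t=0\). Make the identification \((\tau,z)\sim(\tau+\tau_*,z+z_*)\), where \(z_*\neq0\), and where either \(\tau_*=0\) or \(R,X,W\) have period \(\tau_*\). Suppose that the cylinder \(s=0\) contains a smooth closed spacelike curve \(\Gamma\) which meets each of its flow lines once and on which \(R\) is constant.

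Then for all small \(a>0\), the ring \(s\leq a\), during an interval of time about \(\Gamma\times\{s\leq a\}\), is an LRS star in a spacetime with the following properties. The spacetime is vacuum outside the ring and has a complete asymptotically flat slice diffeomorphic to \(\mathbb R^3\). Its metric is smooth up to the surface from either side and is \(C^{1,1}\) across it.
\end{theorem}
\begin{proof}
After constant rescalings of the metric and of \(R\), we may assume that \(\Gamma\) has length \(2\pi\) and that \(R=1\) on \(\Gamma\). Call the metric \(g^-\). Restrict \(\tau\) to a compact interval containing in its interior the values taken on \(\Gamma\), or a full period if \(\tau_*\neq0\).

\textit{Step 1: a vacuum collar.} On the timelike hypersurface \(s=a\) we have \(G^-_{ab}n^b=p_tn_a=0\). By the Gauss--Codazzi equations, its two fundamental forms satisfy the vacuum constraints. In Gaussian coordinates based on this hypersurface, the tangential components of \(\mathrm{Ric}=0\) form a Cauchy--Kovalevskaya system. Let \(g^+\) be its analytic solution with these data. By the contracted Bianchi identities, the normal components of the Einstein tensor of \(g^+\) obey a linear homogeneous Cauchy--Kovalevskaya system with zero data. So \(g^+\) is a vacuum metric. We compare it with \(g^-\) by identifying their Gaussian coordinates. The two metrics then agree on \(s=a\), together with their first derivatives.

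To control the dependence on \(a\), put
\[
\tau=\tau_0+a\tilde\tau,\qquad (z,x,y)=a(\tilde z,\tilde x,\tilde y).
\]
The components of \(a^{-2}g^-\) are analytic in the new coordinates and in \((\tau_0,a)\), including at \(a=0\), where they are constant. The hypersurface becomes \(\tilde s=1\). Its data are invariant under translations of \(\tilde z\) and rotations of \((\tilde x,\tilde y)\). Apply the Cauchy--Kovalevskaya theorem with \(\tau_0\) and \(a\) as additional variables. By compactness in \(\tau_0\), there is an \(\epsilon>0\) such that the solution exists near \(\tilde\tau=0\), \(1\leq\tilde s\leq1+4\epsilon\), for all \(\tau_0\) and all small \(a\). By uniqueness these solutions agree on overlaps and respect the identification.

At \(a=0\) the rescaled interior metric is flat, so by uniqueness it coincides with the vacuum solution. The difference of the two rescaled metrics is therefore \(O(a)\), as is each of its derivatives. In the original coordinates,
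\begin{equation}\label{collar}
|\partial^m(g^+-g^-)|\leq Ca^{1-m}\qquad\text{for } a\leq s\leq(1+4\epsilon)a,\quad m=0,1,2 .
\end{equation}

\textit{Step 2: bending the ring.} Let \(\vartheta\) be arc length on \(\Gamma\). Identify the slice \(\Gamma\times\{\text{small }(x,y)\}\) with a neighbourhood of the unit circle in \(\mathbb R^3\), by \(\varrho=1+x\) and \(Z=y\). The two meanings of \(s\) then agree. At \(s=0\) the metric induced by \(g^-\) is \(d\vartheta^2+dx^2+dy^2\), which equals the Euclidean metric there. By \eqref{collar}, the data \(w^+=(h,K)\) induced by \(g^+\) on the collar satisfy
\begin{equation}\label{size}
|h|\leq Ca,\qquad |\partial h|+|K|\leq C,\qquad |\partial^2h|+|\partial K|\leq C/a .
\end{equation}
Choose a smooth function \(\zeta\), supported in \((1,1+4\epsilon)\) and equal to \(1\) on \([1+\epsilon,1+3\epsilon]\). The data \(w_0=\zeta(s/a)w^+\) also satisfy \eqref{size}, and their support has volume \(O(a^2)\). Hence
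\[
\|w_0\|_{\mathcal X}\leq Ca^{2/q-1}=Ca^{1/9}.
\]
This is the reason for taking \(q<2\). For small \(a\), Lemma \ref{lem:ext} applies with \(b=(1+2\epsilon)a\) and gives data \(w\).

Now take the data of \(g^-\) for \(s\leq a\), those of \(g^+\) for \(a\leq s<b\), and \(w\) for \(s>(1+\epsilon)a\). The last two agree on their overlap. We obtain asymptotically flat data on \(\mathbb R^3\) which are smooth and vacuum for \(s>a\). Their metric is uniformly close to the Euclidean one, and so is complete.

\textit{Step 3: evolution.} The data on \(s>a\) have a smooth vacuum development \cite{cbg}. By local uniqueness it is isometric to the collar near the part \(a<s<b\) of the slice. We join the two spacetimes by this isometry and restrict to a sufficiently thin neighbourhood of the slice. The surface of the ring is ruled by flow lines, has toroidal cross-sections and has \(j^a=0\). Thus Definition \ref{star} is satisfied.
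\end{proof}

It remains to supply interiors. By \eqref{pt}, the condition \(p_t=0\) is the linear equation
\begin{equation}\label{ode}
(R^2f')'+2\left(RR''+R^{-2}\right)f=0 ,
\end{equation}
and by \eqref{free} we have \(W^2=f+c^2/R^4\). When \(p_t=0\), equation \eqref{matter} can be rewritten as
\[
T=\tfrac12(\rho-p_r)(u^2-e^2)+\tfrac14\beta\left[(X-W)^2(u+e)^2+(X+W)^2(u-e)^2\right].
\]
Each of the tensors \(u^2-e^2\) and \((u\pm e)^2\) obeys the dominant and strong energy conditions. So does \(T\), provided that
\begin{equation}\label{ec}
\beta\geq0,\qquad \rho\geq p_r .
\end{equation}

Take any analytic \(R(r)>0\) with \(R''<R^{-3}\), and any solution of \eqref{ode} with \(f(0)<0\). Choose \(c\) so large that \(W^2>0\) at \(r=0\). Then choose \(k\) so large that \(\rho>0\) and \(\rho>p_r\) there. Near \(r=0\) this gives an expansion-free fluid with \(\Omega\xi\neq0\) which satisfies \eqref{ec}. It is dynamical if \(R'(0)\neq0\), by \eqref{free}. Since \(g(\partial_z,\partial_z)=-f>0\), Theorem \ref{th:ring} applies with \(\tau_*=0\) and with \(\Gamma\) the circle \(r=s=0\). We give one explicit member of this family, and one example with \(\tau_*\neq0\).

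\medskip
\noindent\textit{A shearing ring.} Take \(R^2=1-2r\), \(f=-1\), \(c=\sqrt2\) and \(k=12\), with \(|r|<1/20\). Since \(RR''=-R^{-2}\), equation \eqref{ode} holds. We have \(W=(2R^{-4}-1)^{1/2}\), \(\beta=4/R^4\) and
\[
\xi=\frac{\sqrt2}{R^4},\qquad \Omega=\frac{W}{R^2},\qquad \Sigma=2\xi,\qquad
\rho=\frac{12}{R^2}-\frac4{R^4}+\frac8{R^8},\qquad p_r=\frac8{R^8}-\frac{12}{R^2},\qquad Q=-4\Omega\xi .
\]
Here \(\rho>0>p_r\), so \eqref{ec} holds. The quantities \(\rho\), \(Q\), \(p=p_r/3\) and \(\Pi=2p_r/3\) all vary along the flow.

The dissipative terms have the signs of an ordinary incompressible fluid. Let the temperature \(\mathcal T\) be any positive increasing function of \(\rho\). Since \(A=W'\) and \(\hat\psi=W\psi'\), Eckart's laws \cite{eck} read
\[
Q=-\kappa_{\rm h}(W\mathcal T)',\qquad \Pi=-2\eta_{\rm v}\Sigma .
\]
Both \(W\) and \(\rho\) increase with \(r\), while \(Q<0\) and \(\Pi<0<\Sigma\). So these laws hold with a positive temperature-dependent conductivity \(\kappa_{\rm h}\) and viscosity \(\eta_{\rm v}\).

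\medskip
\noindent\textit{A periodic ring.} Take \(R=X=1\), \(k=2\) and \(f=\frac12\cos(\sqrt2\,\tau)\). Then \(r=\tau\), equation \eqref{ode} holds, \(\beta=2\), and
\[
\xi=1,\qquad \Omega=W=\sqrt{1+f},\qquad \Sigma=0,\qquad \rho=4+3f,\qquad p_r=-f,\qquad Q=-2\sqrt{1+f}.
\]
Again \eqref{ec} holds. Put \(\tau_*=\sqrt2\,\pi\) and \(z_*=\int_0^{\tau_*}d\tau/W\). The integral curves \(d\tau=W\,dz\) of \(e^a\) then close up, and any one of them at \(s=0\) serves as \(\Gamma\).

This ring carries a density wave which travels around it for ever. Step 1 of the last proof gives it a vacuum collar for all time, so alternative (c) of Theorem \ref{th:main} also occurs. The function \(t=\int d\tau/W-z\) is single valued, and \(dt=-u/W+2\varpi\) has squared norm \(s^2-W^{-2}\). Hence for \(a^2<2/3\) the ring contains no closed causal curve. Since \(\Sigma=0\), this example also contradicts the proposition in \cite{sgm2} that such a star must shear.

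\medskip
Together with Theorem \ref{th:ring}, these solutions prove the following.

\begin{theorem}\label{th:exist}
There exist expansion-free LRS stars with nowhere vanishing rotation and spatial twist, in which \(\rho\), \(p\), \(\Pi\) and \(Q\) all depend on time. They satisfy the dominant and strong energy conditions, and are matched for an interval of time, without a surface layer, to an asymptotically flat vacuum exterior. Both shearing and shear-free examples occur.
\end{theorem}

\section{Discussion}\label{04}

The local field equations do not forbid an expansion-free fluid from evolving while it rotates and twists. The obstruction lies at the surface. Rotation and twist together force a heat flux along \(e^a\), and on any closed surface other than a torus the twist forces \(e^a\) to point outwards in some places and inwards in others. A star with such a surface would have to be fed from outside. This argument does not involve the expansion, which is why Theorem \ref{th:general} excludes far more than the expansion-free models. On a torus the heat can circulate without crossing the surface, and Theorem \ref{th:exist} shows that this does happen. For a vacuum exterior the answer is complete as regards topology: a closed surface bounds some expansion-free dynamical LRS star with rotation or twist if and only if it is a torus.

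Three limitations should be noted. As in \cite{sgm2}, no equation of state is prescribed in advance. The asymptotically flat exterior is constructed only for thin rings and for a finite time, and we make no claim about stability. Finally, Theorem \ref{th:main} does not cover a radiating star of finite lifetime on whose surface \(\Omega\) changes sign or the null energy condition fails.

\end{document}
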